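# Multi-trace BMN operators and the degeneracy problem at finite N and J

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the one-loop dilatation operator of $\mathcal N=4$ SYM at finite $N$ and $J$. In the BMN limit, and at every finite $g_2$, multiplying an exact eigenoperator by any product of traces $\mathrm{Tr}\,Z^k$ leaves its anomalous dimension unchanged. We then treat the degeneracy between single-trace and triple-trace operators. The genus-one formula survives as the position of a narrow spectral line. However, a BMN operator with mode number $n\ge2$ can stay close to an exact eigenoperator only up to $J\sim N^{4/9}$, well below the BMN scale $N^{1/2}$. For $n=2$ we find the line shape throughout the crossover.

## 1 Introduction

The PP-wave/SYM duality [1] concerns operators of large R-charge $J$ in $U(N)$ $\mathcal N=4$ SYM. All genera contribute when $N,J\to\infty$ with $g_2=J^2/N$ fixed [2]. The simplest unprotected operators are [3]
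$$O_{m,\ell}=\sqrt{\frac2\ell}\sum_{j=0}^{\ell-1}\cos\frac{\pi m(2j+1)}{\ell}\,\mathrm{Tr}(\phi Z^j\phi Z^{\ell-1-j}),\qquad 1\le m<\frac\ell2. \tag{1}$$
Multi-trace operators are the products $O_{m,\ell}\,p_\mu$, where $p_k=\mathrm{Tr}\,Z^k$ and $p_\mu=p_{\mu_1}p_{\mu_2}\cdots$. We put
$$L=J+1=\ell+|\mu|,\qquad r=\ell/L,\qquad g=L^2/N\simeq g_2,$$
and measure one-loop anomalous dimensions in units of $g_{YM}^2N/4\pi^2L^2$. Non-degenerate perturbation theory at genus one gives
$$E_{m,\ell}=\varepsilon_{m,\ell}+g^2r^2e_m,\qquad \varepsilon_{m,\ell}=4L^2\sin^2\frac{\pi m}{\ell},\qquad e_m=\frac1{12}+\frac{35}{32\pi^2m^2}. \tag{2}$$

The coefficient $e_m$ was found in [4], and Gürsoy [5] obtained the factor $r^2$ for any number of traces. For $n\ge2$, however, $O_{n,L}$ is degenerate with triple-trace operators having $m/r=n$, and it mixes with them [5,6]. The result of [5] therefore rests on a conjecture: despite this mixing, some eigenstate tends to the perturbative one at large $J$, and the eigenvalues (2) are unchanged.

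Beisert, Kristjansen, Plefka and Staudacher [6] extended the multi-trace rule to each genus, assuming that connected channels cause no divergences. The degeneracy was then interpreted as an instability [7,8]. Freedman and Gürsoy [8] computed a golden-rule width of order $g^4$, and left open whether degenerate perturbation theory modifies (2). At small $J$, degeneracies do change the form of the $1/N$ expansion [9]. The review [10] describes the mixing problem as unresolved, and [11] avoids it by deforming the theory.

We pose these questions for the full one-loop operator. Expand a normalized operator $O$ in exact eigenoperators, and let $\nu_O$ be the resulting probability distribution of anomalous dimensions. This distribution is defined whether or not perturbation theory applies. Our conclusions are as follows.

- *The multi-trace rule holds at every finite $g_2$, with any number of traces and any fixed number of impurities $\phi,\psi$* (Theorem 1).
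- *For small $g$, the distribution of $O_{m,\ell}\,p_\mu$ is concentrated at (2), within $g^4\log(1/g)+g^2L^{-1/2}+gL^{-3/2}$* (Theorem 2).
- *The conjectured eigenoperator exists for almost all $N$ in the range $N^{2/7}\ll J\ll(N^4/\log N)^{1/9}$. For $n\ge2$ it does not exist when $N^{4/9}\ll J\ll N^{1/2}$* (Section 4 and Theorem 3).

More precisely, as $g\to0$ and $J\to\infty$, the squared overlap of $O_{n,L}$ with any exact eigenoperator is at most
$$\frac1{1+c_nJ^9/N^4}+o(1),\qquad c_n=\frac{(n-1)\,[4\pi^2(n-1)^2+15]}{2048\,\pi^4n^{10}}. \tag{3}$$

We use Schrieffer–Wolff transformations [12] and estimates for normal-ordered operators of the kind developed in [13]. The line shape that emerges is that of the Bixon–Jortner model [14].

Section 2 gives the exact mixing matrix. Section 3 proves the multi-trace rule, and Sections 4 and 5 treat the degeneracy. Appendix A constructs the normal form used there, and Appendix B evaluates the sums.

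## 2 Operator mixing at finite N and J

On polynomials in $Z,\phi,\psi$, the one-loop dilatation operator is $g_{YM}^2H/8\pi^2$, where [6,9]
$$H=Q^\dagger Q,\qquad Q=\big([\check Z,\check\phi],\,[\check Z,\check\psi],\,[\check\phi,\check\psi]\big). \tag{4}$$
A check denotes a matrix derivative. The adjoint refers to the free two-point function, so $Q^\dagger$ acts by multiplication.

We write $\|\cdot\|_N$ for the norm given by the free two-point function, and $\|\cdot\|$ for the planar norm. In the planar norm, distinct products of traces are orthogonal, and the squared norm of each is the order of its symmetry group.

For operators with $q$ fields, Wick's theorem inserts into the planar product the element
$$\sum_{\pi\in S_q}N^{\mathrm{cycles}(\pi)}\pi=\prod_{i=1}^q\Big(N+\sum_{j<i}(j\,i)\Big)$$
of the group algebra [15]. The factors are Hermitian and commute. Hence, for $q<N$,
$$\prod_{i<q}\Big(1-\frac iN\Big)\le\frac{\|O\|_N^2}{N^q\|O\|^2}\le\prod_{i<q}\Big(1+\frac iN\Big). \tag{5}$$

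Represent $\mathrm{Tr}(\phi Z^i\phi Z^j)$ by the symmetrization of $z_1^iz_2^j$. Taking the monomials $z_1^iz_2^j$ orthonormal reproduces the planar norm up to an overall constant. Let $z_i^*$ be the adjoint of multiplication by $z_i$. The splitting and joining rules give
$$H=2(z_1-z_2)(\mathcal D_1-\mathcal D_2),\qquad \mathcal D_i=Nz_i^*+\sum_{k\ge1}\Big(p_k(z_i^*)^{k+1}+z_i^{k-1}\,k\frac{\partial}{\partial p_k}\Big).$$
This is exact, because terms that separate the two impurities contain $\mathrm{Tr}([Z,\phi]Z^j)=0$. Equivalent finite-$J$ formulas appear in [8].

Put $p_k=\sqrt k\,a_k^\dagger$. The operators $O_{m,\ell}\,p_\mu$ with fixed $L$ span an invariant space. On it, $h=L^2H/2N$ is
$$h=h_0+V,\qquad V=g\sum_k\frac{\sqrt k}{L}\big(a_k^\dagger v_k^++a_kv_k^-\big), \tag{6}$$
$$v_k^+=L(z_1-z_2)\big[(z_1^*)^{k+1}-(z_2^*)^{k+1}\big],\qquad v_k^-=L(z_1-z_2)\big[z_1^{k-1}-z_2^{k-1}\big].$$
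Here $h_0=L^2(z_1-z_2)(z_1^*-z_2^*)$ has eigenvalues $\varepsilon_{m,\ell}\ge16m^2/r^2$. In particular,
$$\|h_0^{-1/2}v_k^\pm\|\le2. \tag{7}$$

We call a pair $\alpha=(m,\ell)$ a *level*. For a transition $\alpha\to\beta$, let $(m,\ell)$ be the longer level and $(m',\ell')$ the shorter. Set $\theta=2\pi m/\ell$, $\theta'=2\pi m'/\ell'$ and $r'=\ell'/L$. Appendix B shows that
$$v_{\beta\alpha}=\frac{8\cos(\theta'/2)}{\sqrt{rr'}}\,\frac{\varepsilon_\beta}{\varepsilon_\beta-\varepsilon_\alpha}\,\sin\frac{\theta\ell'}2\,\sin\frac{\theta(\ell'\mp1)}2. \tag{8}$$
The upper sign applies to emission of a trace and the lower to absorption. At degeneracy the formula is read by continuity in $\theta$.

## 3 Anomalous dimension of a general multi-trace operator at finite g₂

**Theorem 1.** *Let $HO=\omega O$, where $O$ has a definite number of $Z$'s and $M$ impurities $\phi,\psi$. Suppose that $p_\mu$ has $d$ distinct trace lengths and that $Op_\mu$ has $q<N$ fields. Then*
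$$\big\|(\sqrt H-\sqrt\omega)\,Op_\mu\big\|_N^2\le4\,e^{q^2/(N-q)}\,\frac{Md\,|\mu|}{N}\,\|Op_\mu\|_N^2. \tag{9}$$

*Proof.* The Leibniz rule gives $Q(Op_\mu)=p_\mu QO+\Xi$. The nonzero components of $\Xi$ are
$$\Xi_\phi=\sum_kk\frac{\partial p_\mu}{\partial p_k}\,[Z^{k-1},\check\phi O]$$
and the analogous $\Xi_\psi$. Since $Q^\dagger$ commutes with $p_\mu$, we have $(H-\omega)Op_\mu=Q^\dagger\Xi$.

For $\omega>0$, use $\|(H+\omega)^{-1/2}Q^\dagger\|\le1$ and $(\sqrt x-\sqrt\omega)^2\le(x-\omega)^2/(x+\omega)$. These bound the left side of (9) by $\|\Xi\|_N^2$. For $\omega=0$ the same bound follows from $QO=0$.

Introduce an auxiliary matrix $\chi$. The norm of $\Xi_\phi$ is that of $\mathrm{Tr}(\chi\Xi_\phi)$, which has $q-1$ fields. Its planar norm follows from three facts.

1. The map $O\mapsto\mathrm{Tr}(\chi\check\phi O)$ multiplies squared norms by the number $M_\phi$ of $\phi$'s, and it leaves pure $Z$ traces untouched.
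2. The substitutions $\chi\to\chi Z^{k-1}$ and $\chi\to Z^{k-1}\chi$ are planar isometries.
3. If $p_k$ occurs $n_k$ times in $p_\mu$, it occurs at least $n_k$ times in each term of $Op_\mu$. Removing one copy divides the symmetry factor by at least $kn_k$.

Thus each half of the $k$-th commutator has squared norm at most $M_\phi kn_k\|Op_\mu\|^2$. Since $\sum_k\sqrt{kn_k}\le\sqrt{d|\mu|}$, adding both flavors gives $\|\Xi\|^2\le4Md|\mu|\,\|Op_\mu\|^2$. Finally apply (5) and $\prod_{i<q}\frac{N+i}{N-i}\le e^{q^2/(N-q)}$. ∎

At fixed $M$ and $g_2$ the coefficient in (9) is $O(d/J)$, while the BMN unit $N/J^2$ stays fixed. Since $d\le\sqrt{2J}$, the error vanishes however many traces there are. If $O$ has energy $E(gr^2)$ in its own BMN units, then $\nu_{Op_\mu}$ concentrates at
$$r^{-2}E(gr^2).$$
Wherever $E$ has a genus expansion, this gives the rules of [5,6]. The proof assumes neither such an expansion nor non-degeneracy.

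## 4 Dependence of the line width on g and J

We return to two impurities and take $g$ small and $L$ large. Fix a cutoff $E_*\notin4\pi^2\mathbb Z$, and consider energies $E\le E_*/2$. Constants implied by $\lesssim$ and $O(\cdot)$ may depend on $E_*$, but not on $N$, $J$ or $\mu$. Define
$$\varrho=\log(1/g),\qquad w=g^4\varrho+g^2L^{-1/2}+gL^{-3/2}.$$

Let $D_0$ be the diagonal operator with entries (2). We measure a perturbation near energy $E$, at resolution $\eta$, by
$$\|X\|_{E,\eta}=\|G^{1/2}XG^{1/2}\|,\qquad G=|D_0-E-i\eta|^{-1}.$$
Appendix A proves the following normal form.

**Proposition.** *There is an operator $U=1+O(g)$ such that*
$$\tilde h=U^{-1}hU=D+W+Y, \tag{10}$$
*with these properties.*

1. *$D$ is real and diagonal, depends only on the level, and satisfies $D-D_0=O(g^4\varrho+g^2/L)$.*
2. *Each term of $W$ either creates two traces and lowers $m$, or removes two traces and raises $m$. It changes $\varepsilon$ by less than $\sqrt g$.*
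3. *For $w\le\eta\le1$, $\ \|\tilde h-D_0\|_{E,\eta}\lesssim g+\sqrt{w/\eta}$.*
4. *If also $g^4L$ is bounded below, then $\|Y\|_{E,\eta}\lesssim g^{1/4}$.*

By (5), $h$ is Hermitian for a metric equal to $1+O(g)$. Hence $R(\zeta)=(\tilde h-\zeta)^{-1}$ obeys $\|R(\zeta)\|\lesssim1/\eta$, where $\eta=\mathrm{Im}\,\zeta$. For a planar unit vector $u$, put $S(\zeta)=\int d\nu_u(x)/(x-\zeta)$. The same comparison of metrics gives
$$\eta\langle u,R(\zeta)u\rangle=\eta S(\zeta)+O(g),\qquad \eta^2\|R(\zeta)u\|^2=\eta\,\mathrm{Im}\,S(\zeta)+O(g). \tag{11}$$

**Theorem 2.** *Let $u$ be the normalized operator $O_{m,\ell}\,p_\mu$, with $E=E_{m,\ell}\le E_*/2$, and let $w\le\eta\le1$.*

*(a) We have $\nu_u\{x:|x-E|>\eta\}\lesssim g+\sqrt{w/\eta}$.*

*(b) Suppose that $u$ is single-trace, that all other values (2) are at distance at least $\eta$ from $E$, and that $\eta/w$ is sufficiently large. Then $h$ has exactly one eigenvalue within $\eta/2$ of $E$. It equals $E+O(w)$, and its eigenoperator is $u+O(g+\sqrt{w/\eta})$.*

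*Proof.* Put $\epsilon=g+\sqrt{w/\eta}$, which we may assume small. At $\zeta=E+i\eta$ the operator $G(D_0-\zeta)$ is unitary. A Neumann series and property 3 give
$$\big\|G^{-1/2}\big[R(\zeta)-(D_0-\zeta)^{-1}\big]G^{-1/2}\big\|\lesssim\epsilon. \tag{12}$$
Taking the expectation value in $u$ and using (11),
$$\int\frac{\eta^2\,d\nu_u(x)}{(x-E)^2+\eta^2}=1-O(\epsilon).$$
The integrand is at most $1$, and at most $1/2$ when $|x-E|>\eta$. This proves (a).

In case (b), $G(D_0-\zeta)$ has a uniformly bounded inverse on the circle $|\zeta-E|=\eta/2$, so (12) holds there too. Integrating around the circle gives a spectral projector within $O(\epsilon)$ of $|u\rangle\langle u|$. It therefore has rank one. Its eigenvalue carries most of $\nu_u$, so (a) places it within $O(w)$ of $E$. ∎

We now count how often the isolation required in (b) fails for $O_{n,L}$. Fix $L$, let $N$ run over $[N_0,2N_0]$, and take $\eta\ll1/L$. Only levels with $m<n$ and $r\simeq m/n$ can come within $\eta$ of $E_{n,L}$.

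The difference $E_{n,L}-E_{m,\ell}$ depends on $N$ through $g^2(e_n-r^2e_m)$, and
$$e_n-\frac{m^2}{n^2}e_m=\frac1{12}\Big(1-\frac{m^2}{n^2}\Big)>0.$$
So $O(1+g^2L)$ levels come close as $N$ varies, each for a fraction $O(\eta/g^2+1/N_0)$ of its values. The exceptional fraction tends to zero if $\eta\ll\min(g^2,1/L)$. We can also have $\eta\gg w$ whenever
$$N^{2/7}\ll J\ll(N^4/\log N)^{1/9}.$$

- *In this range, for all but a vanishing fraction of $N$, $O_{n,L}$ tends to an exact eigenoperator with eigenvalue $E_{n,L}+o(g^2)$.*

## 5 Spectrum in the 1-3 sector

Fix $n\ge2$, let $u=O_{n,L}$, and choose $E_*>10\pi^2n^2$. Define
$$\Gamma=g^4\,\frac{(n-1)\,[4\pi^2(n-1)^2+15]}{128\,\pi^3n^7},\qquad s=\frac{8\pi^2n^3}{L}. \tag{13}$$
Here $s$ is the spacing of the levels $\varepsilon_{1,\ell}$ near $\varepsilon_{n,L}$. The width $\Gamma$ equals the $m=+1$ term of the golden-rule formula (5.66) of [8]. Note that $\pi\Gamma/2s=c_nL^9/N^4$.

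**Theorem 3.** *Let $J\to\infty$ and $g\to0$, at any relative rate.*

*(a) Every interval of length $o(g^4)$ has $\nu_u$-weight at most $(1+\pi\Gamma/2s)^{-1}+o(1)$. In particular, (3) holds.*

*(b) Let $n=2$ and let $g^4L$ be bounded below. There are real numbers $E_b$ and $E_c=E_{2,L}+O(g^4\varrho)$ such that, for $\zeta=E_c+g^4z$ with $z$ fixed in the upper half-plane,*
$$S(\zeta)=\Big[E_c-\zeta+\frac\Gamma2\cot\frac{\pi(\zeta-E_b)}s\Big]^{-1}+o(g^{-4}). \tag{14}$$

*Proof.* Part (a) is trivial when $g^4L\to0$. By passing to subsequences, we may therefore assume that $s/g^4$ has a finite limit.

**Removing $Y$.** Define $G$ with $E=E_{n,L}$ and resolution $\eta_1=g^4\varrho^2$. Put $\zeta_1=E+i\eta_1$ and $R_1=R(\zeta_1)$. Now $w\lesssim g^4\varrho$, so (12) gives $\|G^{-1/2}R_1G^{-1/2}\|\le2$.

Take $|\zeta-E|\lesssim\eta_1$ and $\eta=\mathrm{Im}\,\zeta=\tau g^4$, with $\tau>0$ fixed. In the identity
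$$R(\zeta)=R_1+(\zeta-\zeta_1)R_1^2+(\zeta-\zeta_1)^2R_1R(\zeta)R_1,$$
use $\|G\|\le1/\eta_1$ and $\|R(\zeta)\|\lesssim1/\eta$. This gives $\|G^{-1/2}R(\zeta)G^{-1/2}\|\lesssim\varrho^2$. By property 4, the Neumann series in $Y$ converges, and
$$\|(D+W-\zeta)^{-1}-R(\zeta)\|\lesssim g^{1/4}\varrho^4/\eta_1=o(g^{-4}).$$
Thus (11) holds, with errors $o(1)$, when $R(\zeta)u$ is replaced by $\Psi=(D+W-\zeta)^{-1}u$.

**The ladder with $m=1$.** For $|\varepsilon_{1,\ell}-\varepsilon_{n,L}|<\sqrt g$, let $P_\ell$ project onto the states $O_{1,\ell}\,p_kp_{k'}$. By property 2, $u$ is the only basis state that $W$ maps into them. With $\Psi_u=\langle u,\Psi\rangle$, we therefore have exactly
$$P_\ell\Psi=-\frac{\Psi_u}{D_{1,\ell}-\zeta}\,P_\ell Wu. \tag{15}$$
Appendix B shows that, uniformly for these $\ell$,
$$\|P_\ell Wu\|^2\simeq\langle u,WP_\ell Wu\rangle\simeq\frac{\Gamma s}{2\pi},\qquad D_{1,\ell}=E_{1,\ell}+d_ng^4+o(g^4). \tag{16}$$
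Here $\simeq$ means equality up to a factor $1+o(1)$, and $d_n$ is a constant.

Within $O(g^4)$ of $\mathrm{Re}\,\zeta$, the numbers $D_{1,\ell}$ thus form a ladder $E_b+js+o(g^4)$, $j\in\mathbb Z$. Farther away, their distance from $\mathrm{Re}\,\zeta$ is comparable to $|j|s$. In any sum whose terms decay like the inverse square of this distance, the tails are uniformly small, so we may substitute the exact infinite ladder.

**Part (a).** We have
$$\frac{\Gamma s}{2\pi}\sum_j\frac1{|E_b+js-\zeta|^2}\ge A,\qquad A=\frac\Gamma{2\eta}\tanh\frac{\pi\eta}s,$$
with equality when $\mathrm{Re}\,\zeta$ is midway between two rungs. So (15) gives $\|\Psi\|^2\ge|\Psi_u|^2(1+A-o(1))$.

By (11), the number $x=\eta|S(\zeta)|$ then obeys $x^2(1+A)\le x+o(1)$. Hence $x\le(1+A)^{-1}+o(1)$. An interval of length $o(g^4)$ centered at $\mathrm{Re}\,\zeta$ has weight at most $x+o(1)$.

Take the limit along the subsequence, and then let $\tau\to0$. This replaces $A$ by the limit of $\pi\Gamma/2s$, which may be infinite. Intervals farther than $\eta_1$ from $E$ have weight $o(1)$ by Theorem 2. This proves (a).

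**Part (b).** For $n=2$, property 2 shows that $u$ and the ranges of the $P_\ell$ span an invariant subspace of $D+W$. Therefore
$$\frac1{\Psi_u}=D_{2,L}-\zeta-\Sigma(\zeta),\qquad \Sigma(\zeta)=\sum_\ell\frac{\langle u,WP_\ell Wu\rangle}{D_{1,\ell}-\zeta}.$$
By (16), $\Sigma=O(g^4\varrho)$ on the line $\mathrm{Im}\,\zeta=g^4$. The intermediate value theorem gives a point $\zeta_0=E_0+ig^4$ with $E_0=D_{2,L}-\mathrm{Re}\,\Sigma(\zeta_0)$.

For $\zeta-\zeta_0=O(g^4)$, the terms of $\Sigma(\zeta)-\mathrm{Re}\,\Sigma(\zeta_0)$ decay like an inverse square. This difference therefore equals $K(\zeta)-\mathrm{Re}\,K(\zeta_0)+o(g^4)$, where
$$K(\zeta)=\frac{\Gamma s}{2\pi}\sum_j\frac1{E_b+js-\zeta}=-\frac\Gamma2\cot\frac{\pi(\zeta-E_b)}s$$
and the sum is taken symmetrically. Setting $E_c=E_0+\mathrm{Re}\,K(\zeta_0)$ gives (14). ∎

For $J\gg N^{4/9}$ the cotangent in (14) tends to $-i$. The distribution is then a Lorentzian of width
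$$\Gamma=\frac{4\pi^2+15}{16384\,\pi^3}\,g^4 .$$
For $J\sim N^{4/9}$ it splits into separate lines. Their positions $x$ and weights are
$$x-E_c=\frac\Gamma2\cot\frac{\pi(x-E_b)}s,\qquad \Big[1+\frac{\pi\Gamma}{2s}+\frac{2\pi(x-E_c)^2}{\Gamma s}\Big]^{-1}.$$
Each line may contain several exact eigenvalues within $o(g^4)$ of one another.

## 6 Discussion and outlook

Extra traces $\mathrm{Tr}\,Z^k$ leave anomalous dimensions unchanged at any finite $g_2$, and the degeneracy does not alter the genus-one formula. It does change what that formula describes. Below $J\sim N^{4/9}$, a single-trace operator is generically close to one eigenoperator, as anticipated in [5]. Above this scale an operator with $n\ge2$ is spread over many, as the decay picture of [8] suggests. For $n=2$, equation (14) connects the two regimes.

All statements are at one loop. The errors in Theorem 3 vanish as $g\to0$, however large $J$ is, but we have not shown that the overlap is exactly zero at fixed $g$. A logarithm separates the existence range of Section 4 from the scale $N^{4/9}$. For $n\ge3$ we have the bound (3) but not the line shape, because the decay products can decay again. The operator $D+W$ is the natural starting point for that problem.

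## Appendix A. Normal form of the dilatation operator

Call a level *low* if $\varepsilon\le E_*$ and *high* otherwise. Low levels have bounded $m$, $r\gtrsim1$ and $\theta\lesssim1/L$. At bounded energy, levels with the same $m$ have spacing of order $1/L$, and levels with the same $\ell$ have spacing $\gtrsim1$. For a transition $\alpha\to\beta$, write $\Delta=\varepsilon_\beta-\varepsilon_\alpha$.

### A.1 Normal-ordered monomials

A monomial of type $(i,j)$ is an operator
$$X=\sum_{k,k'}\prod_{a=1}^i\frac{\sqrt{k_a}\,a^\dagger_{k_a}}L\prod_{b=1}^j\frac{\sqrt{k'_b}\,a_{k'_b}}L\;x(k,k').$$
The kernel $x$ acts on levels with $\ell\le L$ and shifts $\ell$ by $\sum k'-\sum k$.

We say that $X$ has *size* $\lambda$ if $\|h_0^{-1/2}x\|\lesssim\lambda$. It is a *generator of size* $\lambda$ if $\|h_0^{1/2}xh_0^{1/2}\|\lesssim\lambda$. We use the same terms for finite sums. By (7), $V$ has size $g$.

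When a monomial is multiplied by a generator, on either side, the sizes multiply. Indeed, each Wick contraction contributes a sum with weights $k/L^2$, whose total is at most one.

**Lemma.** *Let $X$ have size $\lambda$, and put $\Lambda=\log(2/\eta)+1/(L\eta)$. Then:*

- *$\|X\|_{E,\eta}\lesssim\lambda\sqrt{\Lambda/\eta}$ if $i+j\ge1$, or if $X$ has type $(0,0)$ and no diagonal entries on low levels;*
- *$\|X\|_{E,\eta}\lesssim\lambda\Lambda$ if $i,j\ge1$;*
- *$\|X\|_{E,\eta}\lesssim\lambda$ if $X$ connects only high levels.*

*Proof.* Let $b(\ell)=\max_m\varepsilon_{m,\ell}G_{m,\ell}$. The level spacings give $b\lesssim1/\eta$ and $L^{-1}\sum_\ell b(\ell)\lesssim\Lambda$.

For a vector $\Phi$, let $\Phi_{\mu,k}$ be the component of $a_{k_1}\cdots a_{k_j}\Phi$ along the normalized trace state $\mu$. Its impurity trace has length $L-|\mu|-\sum k$. Define
$$F_j(\Phi,\mu)=\sum_k\prod_{a=1}^j\frac{\sqrt{k_a}}L\;b\Big(L-|\mu|-\sum k\Big)^{1/2}\|\Phi_{\mu,k}\|.$$
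Then
$$|\langle\Phi',G^{1/2}XG^{1/2}\Phi\rangle|\lesssim\lambda\sum_\mu F_i(\Phi',\mu)F_j(\Phi,\mu).$$
For $j\ge1$, the Cauchy–Schwarz inequality and $\sum_kka_k^\dagger a_k\le L$ give
$$\sum_\mu F_j^2\lesssim\Lambda\sum_{\mu,k}\prod_a\frac{k_a}L\,\|\Phi_{\mu,k}\|^2\le\Lambda\|\Phi\|^2. \tag{17}$$
For $j=0$ the bound is $\|\Phi\|^2/\eta$. Since $\Lambda\lesssim1/\eta$, this proves the first two bounds when $i+j\ge1$.

For type $(0,0)$, all levels of a given length except at most one have $\varepsilon G\lesssim1$. The diagonal entry of the exceptional level is absent, so the norm is $\lesssim\lambda\eta^{-1/2}$. On high levels $\varepsilon G\le2$, which gives the last bound. ∎

The same argument with $b=1$ gives $\|h_0^{-1/2}X\|\lesssim\lambda$, and $\|h_0^{1/2}Xh_0^{1/2}\|\lesssim\lambda$ for generators. These operator norms control the tails of the exponential series below. A remainder $X$ with $\|h_0^{-1/2}X\|\lesssim\lambda$ has $\|X\|_{E,\eta}\lesssim\lambda/\eta$.

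### A.2 Removing the first-order vertex

If at least one of $\alpha,\beta$ is low, then (8) implies
$$|v_{\beta\alpha}|\lesssim\frac{\varepsilon_\beta}{\varepsilon_\alpha+\varepsilon_\beta}\,\min\big(1,\,|\Delta|+L^{-1}\big). \tag{18}$$
To see this, note that $rr'\gtrsim1$ if the shorter level is low. If the longer one is low, the product of sines is $\lesssim r'^2$. For $|\Delta|\ge1$ we have $|\Delta|\gtrsim\varepsilon_\alpha+\varepsilon_\beta$. For $|\Delta|\le1$,
$$\Big|\sin\frac{\theta\ell'}2\Big|=\Big|\sin\frac{(\theta-\theta')\ell'}2\Big|\lesssim|\Delta|,$$
and the other sine is $\lesssim|\Delta|+1/L$.

Write $V=V_{hh}+V_1+V_2$, where $V_{hh}$ connects two high levels. On the remaining pairs, $V_1$ and $V_2$ have kernels $fv$ and $(1-f)v$, with $f=\Delta^2/(\Delta^2+L^{-2})$. Define $T$ like $V_1$, but with kernel $t=-fv/\Delta$, so that $[h_0,T]=-V_1$.

By (18), $V_2$ has size $g/L$, and
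$$|t_{\beta\alpha}|\lesssim\frac{\varepsilon_\beta}{(\varepsilon_\alpha+\varepsilon_\beta)^2}. \tag{19}$$
Since $\varepsilon\ge16m^2$, $T$ is a generator of size $g$. With $\mathrm{ad}\,X=[X,T]$,
$$e^{-T}he^T=h_0+V_{hh}+V_2+X_2+X_3+X_4+O(g^5),\qquad X_{j+1}=\mathrm{ad}^j\Big(\frac V{j!}-\frac{V_1}{(j+1)!}\Big).$$
The term $X_j$ has size $g^j$, and its number of oscillators has the parity of $j$.

### A.3 Removing the non-resonant second-order terms

Take the kernel entries $x_{\beta\alpha}$ of $X_2$ that have at least one low level and $|\Delta|\ge\sqrt g$. Let $T'$ have entries $-x_{\beta\alpha}/\Delta$. It is a generator of size $g^{3/2}$, and $[h_0,T']$ cancels the chosen entries. Set $U=e^Te^{T'}$.

Besides $h_0$, $V_{hh}$, $V_2$ and the uncancelled part of $X_2$, the operator $\tilde h$ contains finitely many monomials of size at most $g^{5/2}$ and a remainder $O(g^{9/2})$. Only even monomials can have a part of type $(0,0)$. Those outside the remainder are
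$$X_4,\qquad X_4'=[X_2,T']+\tfrac12[[h_0,T'],T'].$$

Let $\langle X\rangle_\alpha$ be the diagonal entry of the type $(0,0)$ part of $X$. On low levels define
$$D_\alpha=\varepsilon_\alpha+\langle X_2+X_4+X_4'\rangle_\alpha,$$
and on high levels set $D=D_0$. Appendix B gives $\langle X_2\rangle_\alpha=g^2r^2e_m+O(g^2/L)$. Also $\langle X_4\rangle_\alpha=O(g^4)$, and
$$\langle X_4'\rangle_\alpha=-\sum_{c:\,|\varepsilon_c-\varepsilon_\alpha|\ge\sqrt g}\frac{\langle\alpha|X_2|c\rangle\langle c|X_2|\alpha\rangle}{\varepsilon_c-\varepsilon_\alpha}, \tag{20}$$
where $c$ runs over states with zero or two emitted traces. The level spacing bounds (20) by $O(g^4\varrho+g^{7/2}/L)$. This proves property 1.

Apart from its low diagonal entries, the uncancelled part of $X_2$ consists of the following terms.

- Terms between high levels, with weighted norm $O(g^2)$.
- Terms of type $(1,1)$, with weighted norm $O(g^2\Lambda)$.
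- Terms of type $(2,0)$ or $(0,2)$ that preserve $m$. For these, $|\Delta|<\sqrt g$ forces $k,k'\lesssim\sqrt g\,L$. This gains a factor $\sqrt g$ in (17), so their weighted norm is $O(g^{9/4}\sqrt{\Lambda/\eta})$.
- Terms of type $(2,0)$ or $(0,2)$ that change $m$. We call their sum $W$.

Emission shortens the impurity trace and so raises $\varepsilon$ at fixed $m$. An emission in $W$ must therefore lower $m$, and an absorption must raise it. This is property 2.

Let $Y=\tilde h-D-W$. The Lemma gives $\|W\|_{E,\eta}\lesssim g^2\sqrt{\Lambda/\eta}$ and
$$\|Y\|_{E,\eta}\lesssim g+g^2\Lambda+\Big(g^{9/4}+\frac gL\Big)\sqrt{\frac\Lambda\eta}+\frac{g^{9/2}}\eta.$$
For $\eta\ge w$ we have $g^4\Lambda\lesssim w$, $(g/L)^2\Lambda\lesssim w$ and $\Lambda\lesssim\sqrt{\Lambda/\eta}$. This proves property 3. If $g^4L\gtrsim1$, then $\Lambda\lesssim\varrho$ and $\sqrt{\Lambda/\eta}\lesssim g^{-2}$, which proves property 4. ∎

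## Appendix B. Sum formulas

### B.1 The vertices

The antisymmetric polynomials $\sqrt{2/\ell}\sum_{j=1}^{\ell-1}\sin(\theta j)\,z_1^{j-1}z_2^{\ell-1-j}$ form an orthonormal basis. Multiplication by $z_1-z_2$ sends each to $-2\sin(\theta/2)\,O_{m,\ell}$. The emission and absorption entries are therefore
$$\frac{8\sin(\theta'/2)}{\sqrt{rr'}}\sum_{j=1}^{\ell'-1}\sin(\theta'j)\cos\theta(j-\tfrac12),\qquad \frac{8\sin(\theta/2)}{\sqrt{rr'}}\sum_{j=1}^{\ell'}\sin(\theta j)\cos\theta'(j-\tfrac12).$$
Both sums telescope after multiplication by $\cos\theta-\cos\theta'$. They equal, respectively,
$$\frac{\sin\theta'\,[\cos\frac\theta2-\cos\theta(\ell'-\frac12)]}{2(\cos\theta-\cos\theta')},\qquad \frac{\cos\frac{\theta'}2\,[\sin\theta+\sin\theta\ell'-\sin\theta(\ell'+1)]}{2(\cos\theta'-\cos\theta)}.$$
Converting the brackets to products gives (8).

### B.2 The second-order shift

Put $\sigma=\sin(\theta\ell'/2)$. Equation (8) and the definition of $X_2$ give
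$$\langle X_2\rangle_\alpha=g^2\sum_k\frac k{L^2}\sum_{m'}\frac{64\cos^2(\theta'/2)}{rr'}\,\frac{\varepsilon_\alpha\varepsilon_\beta\,\sigma^2\,(\sigma^2-\sin^2\frac\theta2)}{\Delta^3}\,f(2-f),$$
where $\beta=(m',\ell-k)$.

We have $|\sigma|\lesssim|\Delta|$ near degeneracy and $|\sigma|\lesssim r'$ everywhere, and the terms fall off like $m'^{-4}$. So we change the inner sum by only $O(1/L)$ if we drop $\sin^2(\theta/2)$, replace $f$ and the cosine by $1$, and use continuum energies.

The resulting summand is a Lipschitz function of $y=k/L$. With $r'=r-y$, $\kappa=2\pi m/r$ and $\kappa'=2\pi m'/r'$,
$$\frac{\langle X_2\rangle_\alpha}{g^2}=\int_0^r dy\,y\sum_{m'\ge1}\frac{64\,\kappa^2\kappa'^2\sin^4(\kappa r'/2)}{rr'(\kappa'^2-\kappa^2)^3}+O(1/L).$$
The integral scales as $r^2$. At $r=1$ it is the integral in eqs. (24) and (27) of [6], with the terms $\pm m'$ combined, and its value is $e_m$.

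### B.3 The fourth-order shift for m = 1

Let $g\to0$, $L\to\infty$ and $\ell/L\to1/n$. The quantity $g^{-4}\langle X_4\rangle_{1,\ell}$ is a double Riemann sum in $(y,y')=(k,k')/L$ with bounded summand.

Each term contains three factors $t$. By (19), truncating them at mode number $m_0$ makes an error $O(m_0^{-1/2})$, uniformly in $L$. The finitely many remaining entries converge unless a limiting energy equals $E_*$ or a denominator vanishes. Since $E_*\notin4\pi^2\mathbb Z$, this happens only on a null set of $(y,y')$. By dominated convergence the sum has a limit that depends only on $n$.

The same argument applies to (20). For $m=1$, the two-trace denominators are $\gtrsim y+y'$, while the numerators contain $yy'$. The zero-trace denominators are $\gtrsim1$. Intermediate modes above $m_0$ contribute $O(g^4/m_0)$, because $X_2$ has size $g^2$.

When $g^4L\gtrsim1$, the error $O(g^2/L)$ from B.2 is $o(g^4)$. This proves the formula for $D_{1,\ell}$ in (16).

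### B.4 The single-triple amplitude

Let $\alpha=(n,L)$ and $\beta=(1,\ell)$, with $\ell/L\to r_0=1/n$. Both energies tend to $\kappa^2$, where $\kappa=2\pi n$. As in B.3, the kernel of $X_2/g^2$ converges boundedly, almost everywhere, to
$$\sum_c\frac{v_{\beta c}\,v_{c\alpha}}{\kappa^2-\varepsilon_c}.$$
This amplitude was computed in [5,6,8]. We rederive it to fix the normalization.

In the limit, a state of length $r$ is an even function $F$ on $[-r/2,r/2]$. The operator $h_0$ is $-\partial_\xi^2$ with Neumann conditions, and
$$\langle\tilde F,v^+F\rangle=\int\tilde F'(\xi)\,\big[F(\xi+\tfrac y2)-F(\xi-\tfrac y2)\big]\,d\xi.$$

Start from $F_0=\sqrt2\cos\kappa\xi$ and emit $y_1$, then $y_2$. Write $\sigma_i=\sin(\kappa y_i/2)$ and $\gamma_i=\cos(\kappa y_i/2)$. The function $F_1=(\kappa^2-h_0)^{-1}v^+F_0$ solves
$$F_1''+\kappa^2F_1=2\sqrt2\,\kappa\sigma_1\cos\kappa\xi,$$
with $F_1'=2\sqrt2\,\sigma_1\sin\kappa\xi$ at $\xi=\pm(1-y_1)/2$. Hence
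$$F_1=\sqrt2\Big[\sigma_1\xi\sin\kappa\xi-\Big(\frac{(1-y_1)\gamma_1}2+\frac{\sigma_1}\kappa\Big)\cos\kappa\xi\Big].$$

The second emission, into $\sqrt{2/r_0}\cos\kappa\xi$, gives
$$-\sqrt{r_0}\,\big[\kappa(1-y_1)\gamma_1\sigma_2+\kappa y_2\sigma_1\gamma_2+\sigma_1\sigma_2\big].$$
Now add the opposite order of emission. The terms proportional to $\kappa$ combine into $\kappa\sin\frac{\kappa(y_1+y_2)}2=0$. The total is $-2\sqrt{r_0}\,\sigma_1\sigma_2$, with $\sigma_2^2=\sigma_1^2$. Therefore
$$\frac L{g^4}\|P_\ell Wu\|^2\to2r_0\int_0^{1-r_0}y(1-r_0-y)\sin^4(\pi ny)\,dy=\frac{(n-1)\,[4\pi^2(n-1)^2+15]}{32\pi^2n^4}.$$
By (13), this says $\|P_\ell Wu\|^2\simeq\Gamma s/2\pi$.

Finally, the limit of (8) obeys $v_{\alpha c}/\varepsilon_\alpha=-v_{c\alpha}/\varepsilon_c$. Applying this twice shows that the reverse amplitude between levels of equal energy is the same. So $\langle u,WP_\ell Wu\rangle$ has the same limit, which completes (16).
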